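\documentclass[a4paper,11pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ham}{\vec{\mathcal H}}
\newcommand{\DD}{\mathcal D}
\newcommand{\GG}{\mathcal G}
\newcommand{\Lb}{\overline{\Lambda}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\foc}{\#{\rm foc}\,}

\begin{document}

\title{On curvatures and focal points of reduced Jacobi curves:\\
two elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Agrachev, Chtcherbakova and Zelenko proved two theorems on the reduction
of a dynamical Lagrangian distribution by $s$ first integrals in
involution. One is a formula for the change of the curvature. The other
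says that, in the monotone case, the number of focal points grows by at
least $0$ and at most $s$. We give short proofs of both, starting from
the definitions. The first follows from a scalar identity for a single
vector moving with the Jacobi curve. The second follows from the
alternation of zeros and poles of an increasing function. Neither the
matrix Schwarzian nor the Maslov index is used. We also show by examples
that two points of the original statements need correction.
\end{abstract}

\section{Introduction}

All objects below are of class $C^\infty$. References to statements of
\cite{ACZ} are to the arXiv text of September 2004.

\medskip
{\bf 1.1 Jacobi curves.}
Let $(\Sigma,\sigma)$ be a symplectic vector space of dimension $2n$ and
let $\Lambda(\cdot)$ be a curve of its Lagrangian subspaces. A {\sl
section} is a vector function $v(\cdot)$ with $v(t)\in\Lambda(t)$. For
two sections, differentiation of $\sigma(v,w)=0$ gives
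\begin{equation}\label{vel}
\la v,w\ra\stackrel{def}{=}\sigma(\dot v,w)=\sigma(\dot w,v).
\end{equation}
Thus $\la\cdot,\cdot\ra$ is a symmetric bilinear form on each
$\Lambda(t)$; it is the {\sl velocity} $\dot\Lambda(t)$. The curve is
{\sl regular} if this form is always non-degenerate, and {\sl monotone
increasing} if it is always positive definite. The word ``orthogonal''
will refer to this form, and $^\angle$ will denote the complement with
respect to $\sigma$. A time $t>0$ is {\sl focal} to $0$ if
$\Lambda(t)\cap\Lambda(0)\ne0$, and the dimension of this intersection
is its {\sl multiplicity}.

A {\sl dynamical Lagrangian distribution} $(\Ham,\DD)$ consists of a
Hamiltonian vector field and a Lagrangian distribution on a symplectic
manifold $W$. Its {\sl Jacobi curve} at $\lambda\in W$ is
$$
\Lambda(t)=e^{-t\Ham}_*\DD_{e^{t\Ham}\lambda}\subset T_\lambda W .
$$
The velocity at $t=0$ is the form $Q(Y,Z)=\sigma([\Ham,Y],Z)$ on
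$\DD_\lambda$. Regularity, monotonicity, focal points and curvature of
$(\Ham,\DD)$ are those of its Jacobi curves. The curvature was introduced
by Agrachev and Gamkrelidze \cite{AG} (see also \cite{AZ}); we recall it
in subsection 2.1.

\medskip
{\bf 1.2 Reduction by first integrals.}
Let $\GG=(g_1,\ldots,g_s)$ be first integrals of $\Ham$ in involution.
The {\sl reduction} replaces $\DD$ by
$$
\DD^\GG=\Bigl(\DD\cap\bigcap_{k=1}^s\ker dg_k\Bigr)
+\spn(\vec g_1,\ldots,\vec g_s).
$$
The vectors $l_k=\vec g_k(\lambda)$ span an isotropic subspace $L$. The
flow preserves $\sigma$ and the fields $\vec g_k$, so the Jacobi curve
is replaced by $(\Lambda(t)\cap L^\angle)+L$.

Accordingly, from now on $\ell=(l_1,\ldots,l_s)$ is any tuple of linearly
independent vectors spanning an isotropic subspace $L\subset\Sigma$.
(Dependent vectors can be discarded without changing $L$.) Let $\phi$ be
the projection of $L^\angle$ onto the symplectic space $L^\angle/L$, and
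put
$$
E(t)=\Lambda(t)\cap L^\angle,\qquad \Lb(t)=\phi\bigl(E(t)\bigr).
$$
The curvature and the focal times of the {\sl $\ell$-reduction} are by
definition those of the curve of Lagrangian subspaces $\Lb(\cdot)$.

The paper \cite{ACZ} has two main results. Its Theorem 1 compares the
curvatures of $\Lambda$ and $\Lb$, by a block computation of the matrix
Schwarzian in an adapted Darboux basis. Lee \cite[Section 5]{Lee} gave a
proof for $s=1$ by moving frames, in which the whole curvature matrix is
computed. The formula is a relative of O'Neill's formula \cite{ON} and of
Wilking's transversal Jacobi equation \cite{Wil}; for a version in the
language of fanning curves see \cite{DV}.

Theorem 3 of \cite{ACZ} compares the numbers of focal times, by a
homotopy argument for the Maslov index. It belongs to the symplectic
Sturm theory \cite{Arn}, where such comparisons are also obtained from
the H\"ormander and Duistermaat indices \cite{BOPW,BCLS}. Closest to our
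treatment is the work of Lytchak \cite{Lyt}, who compares two Lagrangian
spaces of Jacobi fields by using Wilking's equation to descend to
dimension one.

\medskip
{\bf 1.3 Description of the proofs.}
We prove both theorems, and no result of the papers just cited is needed.
In section 2 we consider the expression
\begin{equation}\label{K}
K[v]=\sigma(\ddot v,\dot v)+\frac12\,\frac{d^2}{dt^2}\,\sigma(\dot v,v).
\end{equation}
For any section $v$ it equals the curvature form at $v$ plus an explicit
scalar square. But $K[v]$ involves only $v$ and $\sigma$, so it does not
change under $\phi$. The reduction formula follows by applying this
observation to one section, for any $s$ and any signature of the velocity.

In section 3 we leave the curve as it is and change the fixed subspace
$\Lambda(0)$, one basis vector at a time. At each step the change of
multiplicities is the order of a ratio of two determinants, and this
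ratio is an increasing function of $t$.

Two assertions of \cite{ACZ} are false if read literally, and we prove
them in corrected form. The operator version of the curvature formula
needs an orthogonal projection (Example \ref{exop}); the formula for the
curvature forms holds as stated. The lower bound for the number of focal
times needs an extra term if $\Lambda(t)$ meets $L$ at some $t>0$
(Example \ref{exfoc}); the upper bound holds as stated.

\section{Curvature under reduction}

In this section $\Lambda(\cdot)$ is a regular curve.

\medskip
{\bf 2.1 Curvature in terms of sections.}
We first write out the definition of the curvature. Fix $\tau$ and a
Lagrangian complement $\Delta$ of $\Lambda(\tau)$. Take coordinates in
which
$$
\sigma\bigl((x,y),(x',y')\bigr)=x\cdot y'-x'\cdot y,\qquad
\Lambda(\tau)=\R^n\times0,\qquad \Delta=0\times\R^n .
$$
Near $\tau$ we have $\Lambda(t)=\{(x,S_tx)\}$, where $S_t$ is symmetric,
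$S_\tau=0$ and $\dot S_\tau$ is invertible. The Lagrangian complements of
$\Lambda(\tau)$ are the subspaces $\{(Cy,y)\}$ with $C$ symmetric, and
they form an affine space. For $t\ne\tau$ the subspace $\Lambda(t)$ is
the point
$$
C=S_t^{-1}=\frac{\dot S_\tau^{-1}}{t-\tau}
-\frac12\,\dot S_\tau^{-1}\ddot S_\tau\dot S_\tau^{-1}+O(t-\tau)
$$
of this space. The {\sl derivative subspace} $\Lambda^\circ(\tau)$ is the
point given by the constant term. In other words,
\begin{equation}\label{der}
\Delta=\Lambda^\circ(\tau)\quad\Longleftrightarrow\quad\ddot S_\tau=0 .
\end{equation}
The map $w\mapsto\sigma(w,\cdot)$ identifies each of the spaces
$\Lambda(t)$, $\Lambda^\circ(t)$ with the dual of the other. The
velocities then become maps $\dot\Lambda:\Lambda\to\Lambda^\circ$ and
$\dot\Lambda^\circ:\Lambda^\circ\to\Lambda$. The {\sl curvature operator}
and the {\sl curvature form} are
$$
R_\Lambda=-\dot\Lambda^\circ\circ\dot\Lambda,\qquad
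r_\Lambda(v)=\la R_\Lambda v,v\ra .
$$

Call a section $e$ {\sl normal} if $\ddot e(t)\in\Lambda(t)$ for all $t$.
The next lemma is the familiar description of the curvature by normal
frames (see \cite{AD} or \cite[Section 3]{Lee}).

\begin{lemma}\label{normal}
Every vector of $\Lambda(\tau)$ extends to a unique normal section $e$.
For this section $\la e,e\ra$ is constant, $R_\Lambda e=-\ddot e$ and
$r_\Lambda(e)=\sigma(\ddot e,\dot e)$. The operator $R_\Lambda$ is
self-adjoint.
\end{lemma}

{\bf Proof.} Write $e=\sum c_iz_i$ in a frame of sections $z_i$.
Normality means $\sum(2\dot c_i\dot z_i+c_i\ddot z_i)\in\Lambda$. By
regularity the $\dot z_i$ form a basis of $\Sigma/\Lambda$, so this is a
linear system $\dot c=M(t)c$. This gives existence and uniqueness. Also
$\frac d{dt}\la e,e\ra=\sigma(\ddot e,e)=0$.

Take the coordinates above with $\Delta=\Lambda^\circ(\tau)$ and write
$e=(x,S_tx)$. By (\ref{der}), $\ddot e(\tau)=(\ddot x,2\dot S_\tau\dot x)$.
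Hence $\dot x(\tau)=0$, that is, $\dot e(\tau)\in\Lambda^\circ(\tau)$. As
$\tau$ is arbitrary, the derivatives of normal sections are sections of
$\Lambda^\circ$, and by regularity they span it. Thus $\dot\Lambda e=\dot e$
and $\dot\Lambda^\circ\dot e=\ddot e$, so $R_\Lambda e=-\ddot e$. For two
normal sections, (\ref{vel}) now gives
$\la R_\Lambda e_1,e_2\ra=\sigma(\ddot e_1,\dot e_2)$. This is symmetric,
being the velocity of $\Lambda^\circ$ on the pair $\dot e_1,\dot e_2$.
$\Box$

\medskip
The following identity extends $r_\Lambda(e)=\sigma(\ddot e,\dot e)$ to
arbitrary sections.

\begin{lemma}\label{key}
Let $v$ be a section, and define $u\in\Lambda(\tau)$ by
\begin{equation}\label{u}
2\la u,w\ra=\sigma\bigl(\ddot v(\tau),w\bigr),\qquad w\in\Lambda(\tau).
\end{equation}
Then at the time $\tau$
\begin{equation}\label{keyid}
K[v]=r_\Lambda(v)+3\la u,u\ra .
\end{equation}
\end{lemma}

{\bf Proof.} Let $\tau=0$ and let $e$ be the normal section with
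$e(0)=v(0)$. Then $v(t)=e(t)+t\,u(t)$ for a smooth section $u(\cdot)$. At
$t=0$ we have $\dot v=\dot e+u$ and $\ddot v=\ddot e+2\dot u$. Since
$\ddot e\in\Lambda$, the vector $u(0)$ satisfies (\ref{u}), and at $t=0$
$$
\sigma(\ddot v,\dot v)=r_\Lambda(e)+2\sigma(\dot u,\dot e)+2\la u,u\ra .
$$
Further, $\sigma(\dot v,v)=\la v,v\ra
=\la e,e\ra+2t\,\sigma(\dot e,u)+t^2\la u,u\ra$, where $\la e,e\ra$ is
constant. As $\sigma(\ddot e,u)=0$, at $t=0$
$$
\frac12\,\frac{d^2}{dt^2}\,\sigma(\dot v,v)=2\sigma(\dot e,\dot u)+\la u,u\ra .
$$
In the sum of these two equalities the terms with $\dot u$ cancel. $\Box$

\medskip
{\bf 2.2 The reduced curve.}
Define sections $a_1,\ldots,a_s$ and their Gram matrix $A$ by
$$
\la a_k(t),w\ra=\sigma(l_k,w)\quad\bigl(w\in\Lambda(t)\bigr),\qquad
A_{km}=\la a_k,a_m\ra=\sigma(l_k,a_m).
$$
Then $E(t)$ is the orthogonal complement of $a_1(t),\ldots,a_s(t)$ in
$\Lambda(t)$. Suppose that $\det A(\tau)\ne0$. Near $\tau$ we get a smooth
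orthogonal splitting into non-degenerate subspaces
\begin{equation}\label{split}
\Lambda(t)=E(t)\oplus\spn\bigl(a_1(t),\ldots,a_s(t)\bigr).
\end{equation}
Also $\Lambda(t)\cap L=0$, since $\sum c_kl_k\in\Lambda(t)$ is equivalent
to $\sum c_ka_k(t)=0$. So $\phi:E(t)\to\Lb(t)$ is bijective, and sections
of $\Lb$ lift uniquely to sections of $E$. The map $\phi$ preserves
$\sigma$ and commutes with $d/dt$. Hence it preserves $\la\cdot,\cdot\ra$
and $K$, and in particular $\Lb$ is regular near $\tau$. The reduced
curvature operator $R_{\Lambda^\ell}$ and form $r_{\Lambda^\ell}$ on
$E(\tau)$ are $R_{\Lb}$ and $r_{\Lb}$, transferred by this bijection.

\medskip
{\bf 2.3 The reduction formula.}
Let $P$ be the projection of $\Lambda(\tau)$ onto $E(\tau)$ given by
(\ref{split}). Define $b_k\in\Lambda(\tau)$ by
$\la b_k,w\ra=\sigma(\ddot a_k(\tau),w)$ for $w\in\Lambda(\tau)$.

\begin{theorem}\label{thcurv}
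Let $\Lambda(\cdot)$ be regular and $\det A(\tau)\ne0$. Then at the time
$\tau$, for every $v\in\Lambda(\tau)\cap L^\angle$,
\begin{align}
r_{\Lambda^\ell}(v)-r_\Lambda(v)&=\frac34\sum_{k,m=1}^s(A^{-1})_{km}\,
\sigma(\ddot a_k,v)\,\sigma(\ddot a_m,v),\label{form}\\
R_{\Lambda^\ell}v-PR_\Lambda v&=\frac34\sum_{k,m=1}^s(A^{-1})_{km}\,
\sigma(\ddot a_m,v)\,Pb_k .\label{oper}
\end{align}
\end{theorem}

{\bf Proof.} Extend $v$ to the section of $E$ for which $\phi v$ is a
normal section of $\Lb$. By Lemma \ref{normal} for $\Lb$ and Lemma
\ref{key} for $\Lambda$,
$$
r_{\Lambda^\ell}(v)=K[\phi v]=K[v]=r_\Lambda(v)+3\la u,u\ra .
$$
Normality of $\phi v$ means that $\ddot v$ lies in the isotropic subspace
$E+L$. So by (\ref{u}) the vector $u$ is orthogonal to $E(\tau)$. It is
therefore a combination of the $a_k$, and
$$
\la u,u\ra=\sum_{k,m=1}^s(A^{-1})_{km}\la u,a_k\ra\la u,a_m\ra .
$$
Differentiating the identity
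$\sigma(\dot v,a_k)+\sigma(\dot a_k,v)=2\la v,a_k\ra\equiv0$, we find
$$
2\la u,a_k\ra=\sigma(\ddot v,a_k)=-\sigma(\ddot a_k,v).
$$
This proves (\ref{form}). The two sides of (\ref{oper}) are self-adjoint
operators on $E(\tau)$. By (\ref{form}) they have the same quadratic
form, so they coincide. $\Box$

\medskip
If the curve is monotone increasing and $\Lambda(\tau)\cap L=0$, then the
$a_k(\tau)$ are independent and $A(\tau)$ is positive definite. This gives

\begin{corollary}\label{cormon}
For a monotone increasing curve with $\Lambda(\tau)\cap L=0$, the form
$r_{\Lambda^\ell}-r_\Lambda$ on $\Lambda(\tau)\cap L^\angle$ is
non-negative and has rank at most $s$.
\end{corollary}

\begin{remark}
{\rm In this case Lemma \ref{key} is a minimum principle. The number
$r_\Lambda(v)$ is the minimum of $K$ at $\tau$ over all sections through
$v$, and $r_{\Lambda^\ell}(v)$ is the minimum over those which stay in
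$L^\angle$. This explains the inequality $r_{\Lambda^\ell}\ge r_\Lambda$.}
$\Box$
\end{remark}

We return to a regular pair $(\Ham,\DD)$ with first integrals $\GG$ in
involution. Let $\mathcal X_k$ be the section of $\DD$ with
$Q(\mathcal X_k,\cdot)=\sigma(\vec g_k,\cdot)$ on $\DD$, and put
$\Upsilon_{km}=\sigma(\vec g_k,\mathcal X_m)$. The flow preserves $\sigma$
and $\vec g_k$, and $\frac d{dt}e^{-t\Ham}_*Y=e^{-t\Ham}_*[\Ham,Y]$ for
every field $Y$. So for the Jacobi curve at $\lambda$
$$
a_k(t)=\bigl(e^{-t\Ham}_*\mathcal X_k\bigr)(\lambda),\qquad
A(0)=\Upsilon(\lambda),\qquad
\ddot a_k(0)=\bigl[\Ham,[\Ham,\mathcal X_k]\bigr](\lambda).
$$
Substitution in Theorem \ref{thcurv} gives its dynamical version.

\begin{theorem}
Let $(\Ham,\DD)$ be regular and $\det\Upsilon(\lambda)\ne0$. For every
$v\in\DD_\lambda$ annihilated by $dg_1,\ldots,dg_s$,
$$
r^{(\Ham,\DD^\GG)}_\lambda(v)-r^{(\Ham,\DD)}_\lambda(v)=
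\frac34\sum_{k,m=1}^s(\Upsilon^{-1})_{km}\,
\sigma\bigl([\Ham,[\Ham,\mathcal X_k]],v\bigr)\,
\sigma\bigl([\Ham,[\Ham,\mathcal X_m]],v\bigr).
$$
Formula (\ref{oper}) and Corollary \ref{cormon} carry over by the same
substitution.
\end{theorem}

In \cite{ACZ} formula (\ref{oper}) is written without $P$. The projection
cannot be omitted.

\begin{ex}\label{exop}
{\rm Let $n=2$, $s=1$, $\tau=0$. Let $B$ be the matrix exchanging the
standard basis vectors $\varepsilon_1,\varepsilon_2$, and take
$S_t=tI+t^3B/3$, $l_1=(0,\varepsilon_2)$. A section $(x,S_tx)$ is normal
when $2\dot S_t\dot x+\ddot S_tx=0$. Then $\ddot x(0)=-Bx(0)$, so
$R_\Lambda=B$. The line $E(t)$ is spanned by
$(\varepsilon_1,S_t\varepsilon_1)\equiv(\varepsilon_1,t\varepsilon_1)\bmod L$,
so $R_{\Lambda^\ell}=0$. The second component of
$a_1=(\dot S_t^{-1}\varepsilon_2,S_t\dot S_t^{-1}\varepsilon_2)$ is
$t\varepsilon_2+O(t^3)$, so $b_1=0$. Nevertheless
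$(R_{\Lambda^\ell}-R_\Lambda)(\varepsilon_1,0)=-(\varepsilon_2,0)\ne0$.}
$\Box$
\end{ex}

\section{Focal points under reduction}

This section is independent of the previous one. Let $\Lambda(\cdot)$ be
monotone increasing on $[0,T]$, and put
$$
\foc\Lambda=\sum_{0<t\le T}\dim\bigl(\Lambda(t)\cap\Lambda(0)\bigr),\qquad
\foc\Lb=\sum_{0<t\le T}\dim\bigl(\Lb(t)\cap\Lb(0)\bigr).
$$
Fix a volume form $\det$ on $\Sigma$ and a frame of sections
$z_1,\ldots,z_n$ on $[0,T]$. We use the classical fact, going back to
Morse \cite{Mor}, that a multiplicity is the order of a zero of a
determinant.

\begin{lemma}\label{order}
Let $w_1,\ldots,w_n$ be a basis of a Lagrangian subspace $\Delta$, let
$\tau\in[0,T]$ and $d=\dim(\Lambda(\tau)\cap\Delta)$. Then, as $t\to\tau$,
$$
\det\bigl(z_1(t),\ldots,z_n(t),w_1,\ldots,w_n\bigr)
=\bigl(c+o(1)\bigr)(t-\tau)^d,\qquad c\ne0 .
$$
In particular $\Lambda(t)\cap\Delta\ne0$ for only finitely many $t\in[0,T]$.
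\end{lemma}

{\bf Proof.} After constant changes of the two bases, $z_i(\tau)=w_i$ for
$i\le d$. Subtracting $w_i$ from $z_i(t)$ for these $i$, we obtain the
expansion with
$$
c=\det(\dot z_1,\ldots,\dot z_d,z_{d+1},\ldots,z_n,w_1,\ldots,w_n)\big|_{t=\tau}.
$$
The last $2n-d$ vectors form a basis of $\Lambda(\tau)+\Delta$. If $c=0$,
then $\dot z(\tau)\in\Lambda(\tau)+\Delta$ for some non-trivial constant
combination $z$ of $z_1,\ldots,z_d$. Since
$z(\tau)\in\Lambda(\tau)\cap\Delta$, this gives
$\la z,z\ra=\sigma(\dot z,z)=0$ at $\tau$, contrary to monotonicity. $\Box$

\begin{theorem}\label{thfoc}
Let $\Lambda(\cdot)$ be monotone increasing on $[0,T]$ and
$\Lambda(0)\cap L=0$. Put $\nu=\sum_{0<t\le T}\dim(\Lambda(t)\cap L)$. Then
$\foc\Lambda$, $\foc\Lb$ and $\nu$ are finite, and
\begin{equation}\label{count}
0\le\foc\Lb+\nu-\foc\Lambda\le s .
\end{equation}
In particular $\foc\Lb-\foc\Lambda\le s$, and this difference is
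non-negative if $\Lambda(t)\cap L=0$ for all $t\in[0,T]$.
\end{theorem}

{\bf Proof.} Since $\Lambda(0)\cap L=0$, the functionals
$\sigma(l_i,\cdot)$ are independent on $\Lambda(0)$. Choose a basis
$h_1,\ldots,h_n$ of $\Lambda(0)$ with $\sigma(l_i,h_j)=\delta_{ij}$. For
$0\le j\le s$ the subspace
$$
\Delta_j=\spn(l_1,\ldots,l_j,h_{j+1},\ldots,h_n)
$$
is Lagrangian. Let $d_j(t)=\dim(\Lambda(t)\cap\Delta_j)$, and let $f_j(t)$
be the determinant of Lemma \ref{order} for the displayed basis. Each
$d_j$ vanishes outside a finite set, and $d_j(0)=n-j$.

We have $\Delta_0=\Lambda(0)$ and $\Delta_s=L+E(0)=\phi^{-1}(\Lb(0))$. So
$\phi$ maps $\Lambda(t)\cap\Delta_s$ onto $\Lb(t)\cap\Lb(0)$ with kernel
$\Lambda(t)\cap L$. Hence all three numbers are finite, and the middle
term of (\ref{count}) equals $\sum_{0<t\le T}(d_s(t)-d_0(t))$. It is
therefore enough to fix $j\ge1$ and prove that
\begin{equation}\label{step}
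\sum_{0<t\le T}m(t)\in\{0,1\},\qquad\text{where } m=d_j-d_{j-1}.
\end{equation}

Put $\mu=f_j/f_{j-1}$. By Lemma \ref{order}, $\mu$ has order $m(t)$ at
each point $t$. The subspace $F=\Delta_{j-1}\cap\Delta_j$ is a hyperplane
in both $\Delta_{j-1}$ and $\Delta_j$, so $|m|\le1$. Thus $\mu$ has a zero
where $m=1$, a pole where $m=-1$, and a finite non-zero limit at all
other points.

Where $f_{j-1}\ne0$ we have $\Sigma=\Lambda(t)\oplus\R h_j\oplus F$, and
by Cramer's rule
$$
l_j=x(t)+\mu(t)h_j+y(t),\qquad x(t)\in\Lambda(t),\quad y(t)\in F .
$$
Here $x\ne0$, because $l_j\notin\Delta_{j-1}$. Since $F$ is
skew-orthogonal to $l_j$, to $h_j$ and to itself,
$$
0<\sigma(\dot x,x)=\sigma(-\dot\mu h_j-\dot y,\;l_j-\mu h_j-y)=\dot\mu .
$$

Between two consecutive points with $m\ne0$ the function $\mu$, extended
by continuity, is therefore increasing and of constant sign. So these two
points are neither both zeros nor both poles. Since $m(0)=-1$, the
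successive non-zero values of $m$ on $(0,T]$ are $1,-1,1,\ldots$, which
proves (\ref{step}). $\Box$

\begin{remark}
{\rm Deducing interlacing from a monotone ratio is the classical device
of Sturm theory; in spectral theory the role of $\mu$ is played by the
Weyl function. The term $\nu$ is the ``vertical index'' of Lytchak. In
the language of Jacobi fields, (\ref{count}) can also be deduced from
Lemma 3.1 and Proposition 4.1 of \cite{Lyt}, which rest on Wilking's
construction. The proof above needs no equation for the reduced curve,
and not even its continuity.} $\Box$
\end{remark}

The case of a negative definite velocity follows by replacing $\sigma$
with $-\sigma$. Applying Theorem \ref{thfoc} to all initial segments of a
Jacobi curve, we obtain

\begin{corollary}
Let $(\Ham,\DD)$ be monotone increasing or decreasing, and let $\GG$
consist of $s$ first integrals in involution. Suppose that
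$\DD\cap\spn(\vec g_1,\ldots,\vec g_s)=0$ along a segment of a trajectory
of $\Ham$. Let $t_1\le t_2\le\cdots$ and $\tau_1\le\tau_2\le\cdots$ be the
times focal to its initial point before and after the reduction, repeated
according to multiplicity. Then the second list is longer than the first
by at least $0$ and at most $s$ terms, and
$$
\tau_i\le t_i\le\tau_{i+s},
$$
each inequality holding whenever its right-hand side is defined.
\end{corollary}

Theorem 3 of \cite{ACZ} states (\ref{count}) without $\nu$, assuming
$\Lambda(t)\cap L=0$ only at $t=0$. The lower bound can then fail.

\begin{ex}\label{exfoc}
{\sl (Harmonic oscillator)} {\rm Let $\Sigma=\R^2$,
$\Lambda(t)=\R(\cos t,-\sin t)$, $l_1=(0,1)$ and $T=\pi$. The curve is
monotone increasing, $l_1\notin\Lambda(0)$ and $\foc\Lambda=1$. The
reduced space is zero, so $\foc\Lb=0$. Here $\mu=-\cot t$, and its zero at
$\pi/2$ is counted by $\nu=1$. For an example with a non-zero reduced
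space and the same three numbers, take the direct sum with the curve
$\R(1,-t)$.} $\Box$
\end{ex}

\end{document}
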